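# Lang's conjecture and algebraic hyperbolicity for very general surfaces in toric threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a very general surface of general type in a toric threefold is algebraically hyperbolic modulo finitely many curves whenever its Newton polytope has at least three interior lattice points. We also determine exactly which ample linear systems on Gorenstein toric threefolds have an algebraically hyperbolic very general member.

## 1. Introduction

We work over $\mathbb C$. A *curve on* a projective variety is a morphism from a smooth connected projective curve $C$, birational onto its image. Its genus is $g$. A projective surface is *algebraically hyperbolic* if, for some $\epsilon>0$, all its curves satisfy
$$2g-2\ge\epsilon\deg C .$$
It is *pseudo-hyperbolic* if this holds with finitely many exceptions. The second property is birationally invariant, and the geometric Lang–Vojta conjecture predicts it for all surfaces of general type.

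Let $P\subset M_{\mathbb R}$, where $M=\mathbb Z^3$, be a three-dimensional lattice polytope. Let $(X_P,D)$ be the associated polarized toric threefold, with torus $T$, and let $S\in|D|$ be very general. Write $I$ for the set of interior lattice points of $P$ and put $Q=\operatorname{conv}I$. For a facet $G$, write $J_G$ for the set of lattice points in its relative interior.

### Previous results

Haase and Ilten [HI, Theorem 3.6] bounded the genus of curves on $S$ when the threefold is Gorenstein and auxiliary divisors have "connected sections". They deduced that $S$ is algebraically hyperbolic for $D$ in some translate of the nef cone [HI, Theorem 1.2].

Coskun and Riedl [CR1, CR2] completed the classification for $\mathbb P^3$, $(\mathbb P^1)^3$, $\mathbb P^2\times\mathbb P^1$, $\mathbb F_e\times\mathbb P^1$ and the blowup of $\mathbb P^3$ at a point, and nearly completed it for $\mathbb P(1,1,1,n)$. Robins [R] nearly completed it for smooth toric threefolds of Picard rank 2 and 3. Weighted projective spaces are also studied in [W].

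For arbitrary Gorenstein toric threefolds, with $L$ ample and $N$ nef, Moraga and Yeong [MY] proved hyperbolicity for $|K_X+9L|$. They proved it modulo the toric boundary for $|N+6L|$, and outright if $X$ is smooth.

Aravena, Negrete and Yeong [ANY] proved that very general Horikawa surfaces of the first kind contain finitely many curves of genus at most one. Apart from the double plane branched in degree 10, they leave pseudo-hyperbolicity open.

### New results

**Theorem 1.** *If $|I|\ge3$ and $S$ is of general type, then $S$ is pseudo-hyperbolic. In particular, $S$ is pseudo-hyperbolic whenever $\dim Q\ge2$.*

There is no hypothesis on the singularities of $X_P$. Up to equivalence, only finitely many $P$ have $|I|\in\{1,2\}$ [LZi]. All but finitely many $P$ with $I=\emptyset$ project onto a polygon without interior lattice points [NZ], and then $S$ is uniruled. So **the conjecture holds for $S$ for all but finitely many lattice 3-polytopes.**

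Theorem 1 also settles the question from [ANY] for very general Horikawa surfaces of the first kind. They have $p_g\ge3$ and are birational to $x_3^2=u(x_1,x_2)$, with $u$ very general with some Newton polygon $\Pi$. By completing the square, they are the surfaces $S$ for $P=\operatorname{conv}(\Pi\times\{0\},(0,0,2))$.

The proof varies only three coefficients and uses no group action.

**Theorem 2.** *Let $X$ be a smooth projective threefold. Let $\Delta=\{\delta=0\}$ be a reduced simple normal crossing divisor, possibly zero, with $K_X+\Delta$ pseudoeffective. Let $f,\delta s_1,\delta s_2,\delta s_3$ be linearly independent sections of a line bundle, with the $s_i$ regular. Assume that, along $\Delta$, the divisor $\{f=0\}$ is smooth and transverse to all strata of $\Delta$. If*
$$S_t=\{f+\delta(t_1s_1+t_2s_2+t_3s_3)=0\}$$
*is integral and of general type for general $t\in\mathbb C^3$, then it is pseudo-hyperbolic for very general $t$.*

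Our second main result is the optimal form of [HI, Theorem 1.2].

**Theorem 3.** *Let $D$ be an ample Cartier divisor, with polytope $P$, on a Gorenstein projective toric threefold. Then $S$ is algebraically hyperbolic if and only if*

1. *$|J_G|\ge2$ for every facet $G$, and*
2. *$Q$ is three-dimensional, or is a polygon of lattice width at least $2$.*

**Theorem 4.** *Suppose that $X_P$ has isolated singularities, not necessarily Gorenstein, and that $|J_G|\ge2$ for all $G$. If $I$ affinely generates $M$, or $Q$ is a polygon of lattice width at least $2$, then $S$ is algebraically hyperbolic. So is the very general sextic in $\mathbb P(1,1,1,2)$.*

This includes degree 6 in $\mathbb P(1,1,1,2)$ and degree 9 in $\mathbb P(1,1,1,3)$. To my knowledge these were the last open cases of [HI, Question 6.6]. The constant $\epsilon$ is not computed here, and Theorem 1 leaves open the finitely many polytopes of general type with $|I|\le2$.

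Differentiating a family of curves is the method of Clemens, Ein and Voisin. Attaching a moving line to a curve comes from the scroll method of [CR1]. Lou and Zhao [LZh] used height inequalities on moving linear sections to treat the sextic threefold, and Section 2 is a form of that argument. The main new steps are to keep $S\cap\Delta$ fixed, so that logarithmic 3-forms become holomorphic, and to study the surface swept out by curves that do not fill $X$.

### Conventions

We use the following standard facts [Kh, CLS]. The surface $S$ is irreducible, misses the torus-fixed points and is transverse to all orbits. Its geometric genus is $|I|$ and its canonical map is $\varphi=(x^q)_{q\in I}$. Its curves in the toric boundary are smooth curves $C_G$, one for each facet, of genus $|J_G|$ and with canonical map $(x^m)_{m\in J_G}$.

Suppose surfaces in $X$ are parametrized by an affine space $V$. A *family of curves* consists of an irreducible variety $B$ étale over $V$, a smooth projective family $\pi:\mathcal C\to B$, and a morphism $F:\mathcal C\to X$ making each fibre a curve on the corresponding surface.

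Slicing and normalizing the families given by the relative Hilbert scheme produces countably many such families. Every curve on a very general surface has the same genus and degree as a general member of one of them, lying on the same surface. In the toric case that member can be taken to meet $T$ if the curve does. It therefore suffices to study general members of families.

## 2. Two height inequalities

**Lemma 2.1.** *Let $\rho:Y\to\mathbb P^N$ be a morphism from an integral projective variety, let $H=\rho^*\mathcal O(1)$, and let $A$ be a line bundle on $Y$. Suppose the general fibre of $Y\to\rho(Y)$ is finite, or is a curve whose components have geometric genus at least $2$. Then there are a constant $c$ and a closed set $Z\subsetneq Y$ such that*
$$A\cdot C\le c\,(g+1+H\cdot C)$$
*for all curves on $Y$ not contained in $Z$.*

*Proof.* In the finite case $H$ is big, so some $cH-A$ is effective and the claim follows.

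Otherwise put $B=\rho(Y)$. By stable reduction [dJ, 2.24], there are a generically finite projective surjection $B'\to B$ and a generically smooth stable curve $Y'\to B'$ of genus $\gamma\ge2$, birational to a component of $Y\times_BB'$ that dominates $Y$. For large $\ell$, the class $\omega_{Y'/B'}+\ell H$ is big. Hence some $c_0(\omega_{Y'/B'}+\ell H)-A$ is represented by an effective divisor on a resolution of $Y'\dashrightarrow Y$.

For a suitable $Z$ and any $C\not\subset Z$, the normalization $C'$ of a component of $C\times_BB'$ lifts to this resolution and is not contained in that divisor. The lift gives a section $\sigma$ of $Y'\times_{B'}C'\to C'$, and it remains to bound $\deg\sigma^*\omega$.

Outside a fixed hypersurface section of $B$, the map $B'\to B$ is finite étale and $Y'\to B'$ is smooth. The degree of $C'\to C$ is bounded. So the genus $g'$ of $C'$ and the number $k$ of singular fibres are both $O(g+1+H\cdot C)$.

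If the family over $C'$ is not isotrivial, [EV, Theorem 2], applied to its minimal resolution, gives
$$\deg\sigma^*\omega\le2(2\gamma-1)^2(2g'-2+2k).$$
If it is isotrivial, it becomes trivial on a finite étale cover, and Hurwitz's formula gives $\deg\sigma^*\omega\le\max(0,2g'-2)$. ∎

**Lemma 2.2.** *Let $s_1,s_2,s_3$ be linearly independent sections of a line bundle on an integral projective surface $S'$ of general type. There is a constant $c$ with the following property. If $C$ is a curve on $S'$ and $a:C\to\mathbb P^2$ satisfies $\sum a_is_i=0$ on $C$, then $\deg C\le c(g+1+\deg a)$.*

*Proof.* The curve lifts to $\{(x,a):\sum a_is_i(x)=0\}\subset S'\times\mathbb P^2$, whose fibres over $\mathbb P^2$ have dimension at most one. We use Noetherian induction on an irreducible closed subset $Y$ containing the lift.

If $Y$ does not dominate $S'$, then $C$ is the image of $Y$, so there is only one curve to consider. If $Y$ dominates $S'$, the general fibres of $Y$ over its image in $\mathbb P^2$ are finite or are curves covering $S'$. Such curves have geometric genus at least 2. Lemma 2.1 then handles all lifts outside a proper closed subset of $Y$. ∎

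## 3. Proofs of Theorems 1 and 2

Keep the notation of Theorem 2 and put $\psi=(f:\delta s_1:\delta s_2:\delta s_3):X\dashrightarrow\mathbb P^3$.

The $s_i$ are linearly independent on a general $S_t$. Indeed, a combination $\delta\sum a_is_i$ vanishing on $S_t$ is a constant multiple of its equation, hence zero. So $\psi(S_t)$ contains a plane curve. Since $\psi(X)$ spans $\mathbb P^3$, we get $\dim\psi(X)\ge2$.

**Lemma 3.1.** *Let $F:Y\to X$ be a dominant morphism from a smooth variety, and let $\Omega$ be a local generator of $\omega_X(\Delta)$. Then $F^*\Omega$ has at most simple poles. It is regular along every prime divisor $E$ with $\operatorname{ord}_EF^*f\ge\operatorname{ord}_EF^*\delta$.*

*Proof.* Logarithmic forms pull back to forms with at most simple poles. For the second claim we may assume $\operatorname{ord}_EF^*\delta>0$, so that $E$ maps into $\Delta\cap\{f=0\}$. There we have local coordinates $y_1,y_2,f$ with $\delta=y_1$ or $\delta=y_1y_2$, and we may take $\Omega=dy_1\wedge dy_2\wedge df/\delta$. At a general point of $E$, write $f=\delta u$ with $u$ regular. Then $F^*\Omega=dy_1\wedge dy_2\wedge du$. ∎

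**Lemma 3.2.** *The rational curves $R\not\subset\{\delta s_1=0\}$ with $\deg\psi|_R=1$ lie in a closed set $Z\subsetneq X$.*

*Proof.* If $\dim\psi(X)=2$, general fibres of $\psi$ cover a general $S_t$, so their components have genus at least 2. Thus Lemma 2.1 applies to a resolution of $\psi$ whether the image has dimension 2 or 3. It shows that the curves $R$ outside some proper closed set have bounded degree.

If their union were dense, there would therefore be a dominant family $F:B\times\mathbb P^1\to X$ of such curves, with $B$ a smooth surface. By Lemma 3.1 we obtain a nonzero map
$$F^*\omega_X(\Delta)\to\omega_{B\times\mathbb P^1}(E),$$
where $E$ is the reduced divisor along which $\operatorname{ord}f<\operatorname{ord}\delta$.

A general fibre $R$ meets $E$ transversally, and $\psi|_R$ sends every intersection point to $(1:0:0:0)$. Since $\psi|_R$ is injective, $E\cdot R\le1$. Hence $(K_X+\Delta)\cdot R\le-1$. This is impossible for a pseudoeffective class and a covering family. ∎

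**Proposition 3.3.** *Let $C$ be a general member of a family of curves over $\mathbb C^3$, and suppose $C\not\subset Z\cup\{\delta s_1=0\}$. Then there is a morphism $a:C\to\mathbb P^2$ with $\sum a_is_i=0$ and $\deg a\le4g+5$.*

*Proof.* The base locus of the surfaces $S_t$ lies in $\{\delta s_1=0\}$. So $F(\mathcal C)$ has dimension 3 or 2.

*Suppose $F$ is dominant.* On $\mathcal C$ we have $f=-\delta\sum t_is_i$, so Lemma 3.1 gives regular maps
$$F^*\omega_X(\Delta)\to\Omega^3_{\mathcal C}\to\pi^*\Omega_B^2\otimes\omega_{\mathcal C/B}.$$
The composite is nonzero, because at a general point $dF$ is surjective and is nonzero on the fibre direction. Its coefficients with respect to $dt_2\wedge dt_3$, $dt_3\wedge dt_1$ and $dt_1\wedge dt_2$ restrict to sections
$$a_1,a_2,a_3\in H^0\big(C,\omega_C\otimes\omega_X(\Delta)^{-1}\big),$$
not all zero. Hence $\deg a\le2g-2-(K_X+\Delta)\cdot C\le2g-2$.

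In local trivializations away from $\Delta$,
$$\sum s_i\,dt_i=-d(f/\delta)-\sum t_i\,ds_i .$$
The right side is a combination of 1-forms pulled back from the threefold $X$. Its wedge product with $F^*\Omega$ is therefore zero, which says that $\sum a_is_i=0$.

*Suppose the closure of $F(\mathcal C)$ is a surface $W$.* If $\deg\psi|_C\le4g+5$, take $a=(s_2:-s_1:0)$. Suppose instead that $\deg\psi|_C>4g+5$, and choose a resolution $\widetilde W$ on which $\psi$ is a morphism.

The curve $C$ maps nonconstantly into a general plane, so $\psi(\widetilde W)$ is a surface. By Bertini's theorem the preimage of that plane is smooth and irreducible, so it equals $C$. Thus $\mathcal O(C)=\psi^*\mathcal O(1)$ and $C^2>4g+5$.

Hartshorne's theorem [H, Theorem 4.1] says that a smooth curve with $C^2>4g+5$ on a smooth projective surface becomes a section of a geometrically ruled surface under a birational map that is an isomorphism near $C$. (For $g=0$ this is the classification of surfaces of minimal degree.) So $\widetilde W$ is covered by rational curves $R$ with $\deg\psi|_R=C\cdot R=1$. Lemma 3.2 gives $W\subset Z$, a contradiction. ∎

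*Proof of Theorem 2.* Fix a very general $t$. Only finitely many curves on $S_t$ lie in $Z\cup\{\delta s_1=0\}$. Proposition 3.3 and Lemma 2.2 therefore give a constant $c$ such that
$$\deg C\le c(g+1)\quad\text{for all curves on }S_t. \tag{3.1}$$
Curves with $g\le1$ have bounded degree and cannot cover a surface of general type, so they are finite in number. For $g\ge2$, (3.1) gives $2g-2\ge\frac{2}{3c}\deg C$. ∎

*Proof of Theorem 1.* Let $X$ be a toric resolution of $X_P$ and $\Delta$ its boundary, so that $K_X+\Delta=0$. A monomial $x^q$ with $q\in I$ vanishes on $\Delta$ as a section of the pullback of $D$. Three such monomials provide the sections $\delta s_i$.

The set of pairs $(g,\deg C)$ realized on $\{f=0\}$ is the same for all $f$ outside a countable union of proper closed subsets of $H^0(D)$. Choose $f$ outside this union and transverse to the orbits. For very general $t$, the equation of $S_t$ is also outside it. So (3.1) holds on the very general member of $|D|$, and we conclude as before.

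Finally, if $\dim Q\ge2$, then $\varphi$ is generically finite on $S$, so $S$ is of general type. ∎

## 4. Curves of genus at most one

### 4.1. Forms attached to a curve

We now vary all coefficients, so $V=H^0(X_P,D)$. Let $V_I\subset V$ be the span of the interior monomials. Consider a family of curves meeting $T$. After an étale base change and shrinking, $F$ lifts to a toric resolution, and the preimage of the boundary is a disjoint union of sections.

Let $C$ be the fibre over a general point $b$, lying on $S=\{f=0\}$. Let $\Sigma\subset C$ be its set of boundary points. For a facet $G$, let $d_G$ denote lattice distance from $G$.

For $p\in\Sigma$, let $d_p(m)$ be the order at $p$ of $x^m$ as a section of $D$. Either $p$ lies *over* a facet $G$, and $d_p=a\,d_G$ with $a\in\mathbb Z_{>0}$, or it lies over an edge $G\cap G'$, and $d_p=a\,d_G+a'd_{G'}$ with $a,a'\in\mathbb Q_{>0}$. We call an edge smooth or singular according as its normal cone is.

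Identify $T_bB$ with $V$. Lift $s\in V$ locally to a vector field along $C$ tangent to the boundary sections, and let $\chi(s)$ be its image under $dF$. It is well defined modulo the tangent direction of $C$. Differentiating the equation of the surface gives $df(\chi(s))=-s$.

Let $\Omega$ be the invariant volume form of $T$, and let $\theta$ be an invariant 2-form. Contraction gives forms
$$\alpha(s,t)=\Omega(\,\cdot\,,\chi(s),\chi(t)),\qquad\theta(t)=\theta(\,\cdot\,,\chi(t))\qquad\text{in }H^0(\omega_C(\Sigma)).$$
By transversality, $df$ vanishes nowhere on $S$ as a logarithmic form. So locally $\Omega$ is the wedge product of a logarithmic 2-form with $df$. Hence, locally on $C$,
$$\alpha(s,t)=s\,\beta(t)-t\,\beta(s), \tag{4.1}$$
where $\beta$ is linear with values in $\omega_C(\Sigma)\otimes\mathcal O(-D)$. In particular,
$$r\,\alpha(s,t)+s\,\alpha(t,r)+t\,\alpha(r,s)=0\qquad(r,s,t\in V). \tag{4.2}$$

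Fix a monomial $t_0$, interior if $I\neq\emptyset$. Put
$$\eta_s=\alpha(t_0,s)/t_0,\qquad\eta_\theta=\theta(t_0)/t_0,\qquad V_0=\{s\in V:\eta_s=0\}.$$
At a general point, $\chi(t_0)$ is not tangent to $C$, so some $\eta_\theta$ is nonzero. For $t\in V_0$, the vectors $\chi(t)$ and $\chi(t_0)$ are proportional modulo the tangent direction. Applying $df$ shows that the ratio is $t/t_0$. Thus
$$\alpha(t,s)=t\,\eta_s,\qquad\theta(t)=t\,\eta_\theta\qquad(t\in V_0). \tag{4.3}$$

Suppose $p$ lies over a facet $G$. Let $\chi_p(s)$ be the velocity, in direction $s$, of its image in the orbit of $G$. Writing $\Omega_G$ and $\theta_G$ for the residues along that orbit, we have
$$\operatorname{Res}_p\alpha(s,t)=\pm a\,\Omega_G(\chi_p(s),\chi_p(t)),\qquad\operatorname{Res}_p\theta(t)=\pm a\,\theta_G(\chi_p(t)). \tag{4.4}$$

### 4.2. Active points

From now on assume that $\dim Q\ge2$, that $|J_G|\ge2$ for all $G$, and that $g\le1$. If $\dim Q=2$, choose coordinates with $Q\subset\{m_3=0\}$. A facet is *horizontal* if $d_G$ is constant on $Q$.

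Put $h=\deg\varphi|_C$ and $w_p=d_p-\min_Id_p$. Then
$$h=\sum_{p\in\Sigma}w_p(q)\qquad\text{for every }q\in I. \tag{4.5}$$

We have $h>0$. Otherwise $\dim Q=2$ and $x_1,x_2$ are constant on $C$. But $f=\sum f_j(x_1,x_2)x_3^j$ has at least three nonzero coefficients $f_j$, chosen independently and generally, so they have no common zero in $(\mathbb C^*)^2$.

Projection from a point gives the following fact.

$(*)$ *If $h$ distinct points of $C$ have the same image under $\varphi$, then $\varphi(C)$ is a line.*

Suppose $V_I\subset V_0$. Call $p\in\Sigma$ *active* if $\operatorname{ord}_pt\ge\min_Id_p$ for all $t\in V_0$. For $\eta=\eta_s$ or $\eta=\eta_\theta$, call $p$ *polar* for $\eta$ if some $x^q\eta$ with $q\in I$ has a pole at $p$.

By (4.3), $t\eta$ has at most simple poles for all $t\in V_0$. Hence polar points are active. If $\eta\ne0$, the forms $x^q\eta$ define a map of degree $h$, so $\eta$ has at least $h+2-2g$ polar points.

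Let $\mathcal A(s)$ be the set of active points at which $s\in V$ does not vanish. It is empty for $s\in V_0$. By (4.1), it contains all polar points of $\eta_s$. Therefore
$$\mathcal A(s)\neq\emptyset\iff s\notin V_0\iff|\mathcal A(s)|\ge h+2-2g. \tag{4.6}$$

**Proposition 4.1.** *One of the following holds.*

*(L) $g=1$ and $\varphi(C)$ is a line.*

*(A) $V_I\subset V_0$; at least $h$ active points lie over singular edges; and all other active points lie over horizontal facets.*

*Proof.* For $s,t\in V_I$, the form $\alpha(s,t)$ is holomorphic by (4.1). If one of these forms is nonzero, then $g=1$ and they are all proportional. By (4.2), $V_I|_C$ is then spanned by two sections, which gives (L). So assume that $V_I\subset V_0$ and that (L) fails.

*Step 1: no active point lies over a non-horizontal facet $G$.*

Suppose there are $n>0$ such points. Applying (4.5) with $q$ not minimizing $d_G$ on $I$ gives $h\ge n$. For $m\in J_G$, these points form the set $\mathcal A(x^m)$. So (4.6) forces $g=1$ and $n=h$, and all these points are polar for $\eta_{x^m}$.

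By (4.6) again, a combination of the monomials of $J_G$ that vanishes at one of the points vanishes at all of them. So their images in $C_G$ lie in one fibre of the canonical map of $C_G$. Any two of the images are thus equal or hyperelliptically conjugate. This persists under deformation, since $b$ is general.

Deforming $f$ in a direction $t\in V_I$ leaves $C_G$ fixed. Hence the condition $\chi_p(t)=0$ is the same for all $n$ points.

The vector $\chi_p(t)$ is tangent to $C_G$, whereas $\chi_p(x^m)$ is transverse to it. By (4.3) and (4.4), $\chi_p(t)=0$ if and only if $t\eta_{x^m}$ is regular at $p$. Since $p$ is polar, this holds if and only if the hyperplane $t=0$ contains $\varphi(p)$. So all $h$ points have the same image under $\varphi$, and $(*)$ gives (L), a contradiction.

By (4.6), it follows that $x^m\in V_0$ whenever $m\in J_G$ and $G$ is not horizontal.

*Step 2: no active point lies over a smooth edge $e=G\cap G'$.*

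We may assume $G$ is not horizontal. Choose $m\in J_G$ nearest to the line of $e$. Together with a primitive segment of $e$, it spans a triangle with no further lattice points. As $e$ is smooth, this gives $d_{G'}(m)=1$. For $p$ over $e$,
$$d_p(m)=a'<a+a'\le\min_Id_p .$$
Since $x^m\in V_0$, the point $p$ is not active.

*Step 3: some $\eta_\theta\neq0$ has no polar point over a horizontal facet.*

We may assume $\dim Q=2$. The form $\theta_1=d\log x_1\wedge d\log x_2$ has no residue along horizontal facets, so we are done if $\eta_{\theta_1}\ne0$.

Otherwise, since $b$ is general, $\theta_1(t)=0$ throughout the family for all $t\in V_I$. On the subfamily over $f+V_I$, the map $(x_1,x_2)$ then has rank one. Near $b$, its image is therefore a fixed curve $\Gamma$ of geometric genus at most one.

If $G$ is horizontal, $(x_1,x_2)$ identifies its orbit with $(\mathbb C^*)^2$. The set $\Gamma\cap C_G$ is fixed, and it is finite because $C_G$ has genus at least 2. Thus $\chi_p(t)=0$ for $p$ over $G$ and $t\in V_I$. By (4.4), any nonzero $\eta_\theta$ will do.

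The form from Step 3 has at least $h$ polar points. They are active, so by Steps 1 and 2 they lie over singular edges. This proves (A). ∎

**Lemma 4.2.** *If $\dim Q=2$ and $\varphi(C)$ is a line, then $Q$ has lattice width one. If $I$ affinely generates $M$, then (L) is impossible.*

*Proof.* The lattice points of a lattice polygon affinely generate the lattice of its plane. So in the first case $\varphi$ embeds the $(x_1,x_2)$-torus. Take a point of the line outside this torus. The vanishing orders of the coordinates $x^q$ there define a nonconstant integral affine function of $q$, with values in $\{0,1\}$ on $I$.

In the second case $\varphi$ embeds $T$, so $\varphi(C)$ is birational to $C$. ∎

*Proof of Theorem 4.* By Theorem 1, it suffices to exclude curves of genus at most one. The boundary curves have genus at least 2. There are no singular edges, so any other curve of genus at most one satisfies (L). Lemma 4.2 now proves the first assertion.

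For the sextic in $\mathbb P(1,1,1,2)$, the boundary curves have genera $4,4,4,10$, and $\varphi$ is the projection to $\mathbb P^2$. By (L), $C$ lies over a line. The part of $S$ over a line is a cubic section of the quadric cone $\mathbb P(1,1,2)$ that misses the vertex. Cubic sections form a $\mathbb P^{15}$, and every one is the restriction of a sextic.

Among the sections missing the vertex, the non-integral ones form a family of dimension $3+8=11$. The integral ones of genus $g\le1$ form a family of dimension at most
$$-K_{\mathbb F_2}\cdot C+g-1=11+g\le12,$$
by the standard bound for Severi varieties. Both loci have codimension at least 3. Since lines form a two-dimensional family, a general sextic has no such section. ∎

## 5. Proof of Theorem 3

Condition 1 is necessary because $C_G$ has genus $|J_G|$. We assume it throughout this section, and write $X=X_P$.

### 5.1. Structure of the polytope

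The polytope of $D+\lambda K_X$ is $P_\lambda=\{d_G\ge\lambda\text{ for all }G\}$. For $0<\lambda\le1$, none of these inequalities is redundant: a point of $J_G$ violates only the one belonging to $G$.

**Lemma 5.1.** *Either $S$ is uniruled or $K_X+D$ is nef.*

*Proof.* Let $\lambda$ be the largest number for which $D+\lambda K_X$ is nef, and suppose $\lambda<1$. This rational class defines a nontrivial toric contraction $\rho$.

If $\dim P_\lambda=3$, irredundancy shows that $\rho$ contracts no divisor. Its fibres then have dimension at most one. A contracted invariant curve $R\cong\mathbb P^1$ satisfies $K_X\cdot R=-D\cdot R/\lambda<-1$. But $X$ has rational singularities, so $R^1\rho_*\omega_X=0$ by Grauert–Riemenschneider vanishing. This gives $H^1(R,\omega_X|_R)=0$, a contradiction.

Otherwise a general fibre $Y$ has positive dimension, and $-K_Y\equiv D|_Y/\lambda$. If $\dim Y=1$, then $D\cdot Y=2\lambda$ must equal 1, so $S$ is rational. If $\dim Y\ge2$, then $S\cap Y$ is a smooth rational curve or a Du Val del Pezzo surface. In each case $S$ is uniruled. ∎

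If $S$ is uniruled, it is not hyperbolic and $I=\emptyset$, in agreement with the theorem. So assume that $K_X+D$ is nef.

Then $Q=P_1$, the map $\varphi$ is a morphism on $X$, and the normal fan of $P$ refines that of $Q$. Each vertex $v$ of $P$ determines a vertex $q_v$ of $Q$ with $d_G(q_v)=1$ for all $G\ni v$.

Put $w_G=d_G-1$. For an edge $e=G\cap G'$, the image of $M$ under the linear part of $(w_G,w_{G'})$ contains $(1,1)$. It therefore equals $\{(i,j):i\equiv j\bmod r_e\}$ for some $r_e\ge1$, and $e$ is singular exactly when $r_e\ge2$. For $p$ over $e$,
$$w_p=a\,w_G+a'w_{G'},\qquad a+a'\in\mathbb Z_{>0}. \tag{5.1}$$

If $\dim Q=3$, irredundancy shows that the faces $Q_G=Q\cap\{w_G=0\}$ are distinct facets of $Q$.

If $\dim Q=2$, the refinement of fans shows that $P$ has two horizontal facets, at $m_3=\pm1$. Every other facet has $J_G\subset M_0=M\cap\{m_3=0\}$. So its $d_G$ takes the values 0 and 1 on $M_0$, and all edges of the horizontal facets are smooth.

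In this case irredundancy puts the non-horizontal facets in bijection with the edges of $Q$. So at most two of them pass through any vertex of $P$, and every vertex lies on a horizontal facet. An edge between two non-horizontal facets therefore runs from $m_3=-1$ to $m_3=1$.

**Lemma 5.2.** *If $\dim Q=3$, then $I$ affinely generates $M$.*

*Proof.* Suppose the differences of points of $I$ generate a lattice $M'$ of index $\nu\ge2$. As $Q_G$ is a lattice polygon, $M'$ contains all lattice vectors parallel to $G$. So $M'$ is the set on which the linear part of $d_G$ is divisible by $\nu$.

Put the origin at a vertex of $P$. Then all boundary lattice points of $P$ lie in $M'$, and no interior lattice point does.

Taking midpoints, we see that no point of $J_G$ is congruent modulo $2M'$ to a point of $P\cap M'$ outside $G$. Each $J_G$ contains two points with primitive difference, so it meets at least two of the eight classes modulo $2M'$. Hence $P$ has exactly four facets, and every class meets some $J_G$.

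Now $Q$ is a smaller homothetic copy of the tetrahedron $P$, with edge vectors in $M'$. Therefore $P=kP'$ for some $k\ge2$ and some tetrahedron $P'$ with vertices in $M'$. Each value of $k$ is impossible:

- If $k=2$, all vertices of $P$ are congruent modulo $2M'$. Their class meets some $J_G$, and one vertex lies outside $G$.
- If $k\ge4$, the sum of the vertices of $P'$ is an interior point of $P$ in $M'$.
- If $k=3$, then $P'\cap M'$ consists only of vertices, since any other point plus two suitable vertices would be interior to $P$. So the facets of $P'$ are unimodular triangles, and $|J_G|=1$. ∎

### 5.2. Necessity of condition 2

If $\dim Q=0$, then $S$ is birational to a K3 surface, and so is covered by curves of genus one [MM]. If $\dim Q=1$, the general fibre of $\varphi|_S$ has trivial canonical bundle, with the same conclusion.

Now let $Q$ be a polygon of width one, say $Q\subset\{0\le m_2\le1\}$. The slice $P\cap\{m_3=0\}$ is obtained by moving each edge of $Q$ outwards by lattice distance one.

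Suppose $Q$ is not a unimodular triangle. It is then a trapezoid, or a triangle with base of length $\ell\ge2$, whose apex moves by $2/\ell$ in the coordinate $m_2$. So the slice lies in $-1\le m_2\le2$. The projection of $P$ along the $m_1$-axis thus has exactly two interior lattice points, and $x_1$ defines a pencil of curves of genus 2 on $S$.

The relatively minimal model of this pencil has a singular fibre. Otherwise it would be a product over $\mathbb P^1$, contradicting $p_g>0$. All components of that fibre have geometric genus at most one. On a common resolution they cannot all be contracted in $S$, since a fibre is not negative definite. So $S$ is not hyperbolic.

Suppose $Q$ is a unimodular triangle. Then all edges are smooth, so $S$ is smooth. The map $\varphi:S\to\mathbb P^2$ has degree two, and $K_S=\varphi^*\mathcal O(1)$. Either $\varphi$ contracts a $(-2)$-curve, or it is a double cover branched along a smooth octic. In the latter case the preimage of a bitangent contains a curve of genus at most one.

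### 5.3. Sufficiency

Assume condition 2. By Theorem 1, it suffices to exclude a curve $C$ as in Section 4.2. Lemmas 4.2 and 5.2 exclude (L), so (A) holds.

**The case $\dim Q=2$.** Let $p$ be an active point over a singular edge $e=G\cap G'$. The function $w_p$ vanishes on $Q$ only at one vertex $q_e$. So all points over $e$ have the same image under $\varphi$.

If the midpoint $m$ of $e$ were a lattice point, (4.6) for $x^m$ and $(*)$ would make $\varphi(C)$ a line, contradicting Lemma 4.2. So the primitive vector of $e$ has $m_3=\pm2$.

The image of $M_0$ under the linear part of $(w_G,w_{G'})$ therefore has index $2r_e$ in $\mathbb Z^2$. It surjects onto both factors, so it meets each axis in $2r_e\mathbb Z$. By (5.1), the two vertices $q_1,q_2$ of $Q$ adjacent to $q_e$ satisfy
$$w_p(q_1)+w_p(q_2)\ge2r_e\ge4.$$
Since $w_p\ge1$ at all vertices other than $q_e$, the average of $w_p$ over the vertices of $Q$ exceeds 1. By (A) there are at least $h$ such points $p$. This contradicts (4.5).

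**The case $\dim Q=3$.** All active points lie over singular edges. Let $e=G\cap G'$ be an edge carrying an active point, with endpoints $v,v'$. Choose any lattice points
$$q_1\in Q_G\setminus Q_{G'},\qquad q_2\in Q_{G'}\setminus Q_G .$$

For $p$ over $e$, (5.1) gives $w_p(q_1)+w_p(q_2)\ge r_e\ge2$, and both terms are positive integers.

For $p$ over another edge through $v$, the zeros of $w_p$ in $Q$ lie on the line through $q_v$ parallel to that edge. The points $q_v,q_1,q_2$ are not collinear, so $w_p(q_1)+w_p(q_2)\ge1$. The same holds at $v'$. By (4.5) and (4.6),
$$2h=\sum_p\big(w_p(q_1)+w_p(q_2)\big)\ge|\mathcal A(x^v)|+|\mathcal A(x^{v'})|\ge2(h+2-2g).$$

So $g=1$ and equality holds throughout. For every such $e$ and every choice of $q_1,q_2$, we obtain:

- **(a)** each active $p$ over $e$ has $w_p=\frac12(w_G+w_{G'})$ and $w_p(q_1)=w_p(q_2)=1$;
- **(b)** each active $p'$ over another edge meeting $e$ has $w_{p'}(q_1)+w_{p'}(q_2)=1$.

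Suppose first that no point of type (b) exists. Then exactly $h$ active points lie over $e$. By (4.6), a combination of the monomials of $e$ that vanishes at one of them vanishes at all of them. These monomials separate the points of the orbit of $e$, so all $h$ points have the same image in $X$. Now $(*)$ gives (L), a contradiction.

So some $p'$ of type (b) lies over an edge $e'$. By symmetry we may assume that $v\in e'$ and $w_{p'}(q_1)=0$. Then $e'$ is parallel to $q_1-q_v$, so $e'=G\cap G''$ for some facet $G''$.

Fix an active $p$ over $e$, and use the integer-valued affine coordinates $(y_1,y_2,y_3)=(w_{p'},w_p,w_G)$. By (a) for $e$ and $e'$, and by (b),
$$w_{G''}=2y_1-y_3,\qquad w_{G'}=2y_2-y_3,\qquad q_2=(1,1,2).$$

Any lattice point of $Q_G$ with $y_2>0$ can serve as $q_1$, so it equals $(0,1,0)$ by (a) and (b). Any lattice point of $Q_G$ with $y_1>0$ has $y_1=1$, by (a) for $e'$. Hence $y_1+y_2\le1$ on $Q_G$.

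Let $m=(i,j,-1)$ be a point of $J_G$. We have $w_H(m)\ge0$ for all facets $H\ne G$, so $i,j\ge0$. For the same reason the point
$$\frac{2m+q_2}{3}=\Big(\frac{2i+1}3,\frac{2j+1}3,0\Big)$$
lies in $Q_G$. This forces $i=j=0$. So $|J_G|\le1$, contradicting condition 1. Theorem 3 is proved. ∎
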